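\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
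\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\coker}{coker}

\title{On arithmeticity for equivariant and stratified homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Sullivan and Wilkerson, the self-equivalences of a simply connected finite complex form a group commensurable with an arithmetic group. We extend this theorem to actions of arbitrary compact Lie groups with virtually nilpotent fixed point sets. The proof constructs an algebraic group directly from a tower of $k$-invariants. It applies equally to stratified spaces and to $(\infty,n)$-categories, and it also gives an equivariant form of the finiteness of the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

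The self-equivalences of a simply connected finite complex $X$ can be analysed one Postnikov stage at a time, by means of the exact sequences
\[
H^a(\tau_{\leq a-1}X;\pi_aX)\longrightarrow \pi_0\Aut(\tau_{\leq a}X)\longrightarrow \pi_0\Aut(\tau_{\leq a-1}X)\times\Aut(\pi_aX).
\]
The image of the second map is the stabilizer of the $k$-invariant. These sequences do not by themselves give finite generation, since a stabilizer in a finitely generated group can be infinitely generated. Sullivan \cite{Sul77} and Wilkerson \cite{Wil76} used minimal models to show that the stabilizers are cut out by algebraic equations. They deduced that $\pi_0\Aut(X)$ agrees with an arithmetic group up to finite kernel and finite index, and so is finitely presented. Wilkerson also showed that the $p$-completions of $X$ determine $X$ up to finitely many possibilities.

This paper solves the problem of extending these results to compact transformation groups. Call a space \textbf{virtually nilpotent} if each of its components has a nilpotent finite cover. This holds, for instance, when its fundamental groups are finite. Call a group \textbf{virtually arithmetic} if some subgroup of finite index is isomorphic to an arithmetic group.

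\begin{thm}\label{t:intro-G}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex, for example a compact smooth $G$-manifold. Suppose that $X^H$ is virtually nilpotent for each isotropy group $H$. Then the group $\pi_0\Aut_G(X)$ of equivariant self-equivalences is virtually arithmetic. In particular, it is finitely presented and residually finite. Moreover, $B\Aut_G(X)$ is weakly equivalent to a CW complex with finite skeleta.
\end{thm}

For finite $G$, under connectivity assumptions on the fixed point sets, arithmeticity is due to Triantafillou \cite{Tri84,Tri99}, who used equivariant minimal models. Such models have also been developed for the circle group \cite{Scu02}. For general compact Lie groups we know of no earlier proof even of finite generation.

Without a group action, Dror--Dwyer--Kan \cite{DDK81} proved the finiteness of $B\Aut(X)$ for virtually nilpotent $X$. For arithmeticity with finite fundamental group see \cite{Tri99,BKK}, and for the nilpotent case see also \cite{Gol}. Equivalences fixing a subcomplex are treated by Espic--Saleh \cite{ES} and Kupers \cite{Kup}. Some hypothesis on fundamental groups is necessary, since $\pi_0\Aut(S^1\vee S^2\vee S^3)$ is infinitely generated \cite{FK77}.

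To state the general result, recall that the fixed point sets of a $G$-space form a presheaf on the orbit category. When $G$ has positive dimension, this is an $\infty$-category whose mapping spaces are closed manifolds. We say that an $\infty$-category is \textbf{of finite type} if it has finitely many objects up to equivalence and its mapping spaces are equivalent to CW complexes with finite skeleta. A space is \textbf{tame} if it is virtually nilpotent, has finitely many components and has finitely generated homotopy groups.

\begin{thm}[Theorem \ref{t:main}]\label{t:intro-main}
Let $\I$ be an $\infty$-category of finite type and $X$ a presheaf of tame spaces on $\I$ which is compact or truncated. Then $\pi_0\Aut(X)$ is virtually arithmetic, and $\pi_i\Aut(X)$ is finitely generated for $i\geq 1$.
\end{thm}

\begin{thm}[Theorem \ref{t:genus}]
Suppose in addition that the values of $X$ are simply connected. Then, up to equivalence, only finitely many presheaves $Y$ of simply connected tame spaces satisfy $Y^\wedge_p\simeq X^\wedge_p$ for all primes $p$.
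\end{thm}

The endomorphisms in $\I$ need not be invertible, and its rational representations need not have finite homological dimension. This allows applications to stratified spaces, to $(\infty,n)$-categories and to embedding calculus (Corollaries \ref{c:strat}, \ref{c:ncat} and \ref{c:disc}).

The main idea is to dispense with minimal models of diagrams. We replace $X$ by a tower with specified $k$-invariants that has the same automorphisms. Cochains with coefficients in a commutative $\QQ$-algebra $R$ turn this into a tower of diagrams of $R$-algebras. By induction along the tower, its automorphism group is a representable functor of $R$. Every action that occurs in the induction is natural in $R$, and hence algebraic by the Yoneda lemma.

The outline of the induction is that of Sullivan and Wilkerson, and $k$-invariants of diagrams go back to Dwyer--Kan \cite{DK84}. Harpaz--Nuiten--Prasma \cite[\S 3]{HNP} treat a tower and its $k$-invariants as a single structure that can be carried along functors preserving the relevant pullbacks; Definition \ref{d:tower} is an untwisted variant of their notion. Varying the coefficient ring is the point of view of To\"en \cite{Toe06}. The use of profinite completion \cite{Sul74} to remove finite kernels follows Serre \cite{Ser79}.

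\subsection*{Outline}
Section \ref{s:recollections} collects the facts we need about arithmetic groups and presheaves. Section \ref{s:towers} introduces principal towers and attaches one to each truncated presheaf of nilpotent spaces. The main theorems are proved in Section \ref{s:aut}, and Section \ref{s:applications} contains the applications.

\subsection*{Conventions}
We use $\infty$-categories as in \cite{Lur09}. A map is $m$-connected if its homotopy fibers are $(m-1)$-connected. Connectivity, truncation and completion of presheaves are understood objectwise. A space is \emph{of finite type} if it is equivalent to a CW complex with finite skeleta. A connected nilpotent space has this property exactly when its homotopy groups are finitely generated. A space is \emph{$\pi$-finite} if it is truncated and all its homotopy sets are finite.

Algebraic groups are linear, defined over $\QQ$ and possibly disconnected. We view them as functors on ordinary commutative $\QQ$-algebras. A \emph{vector group} is a functor $R\mapsto V\otimes R$ with $V$ a finite-dimensional rational vector space.

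\section{Recollections on arithmetic groups and presheaves}\label{s:recollections}

\subsection{Arithmetic groups}
A subgroup of $\bG(\QQ)$ is arithmetic if it is commensurable with $\bG(\QQ)\cap \mathrm{GL}_n(\ZZ)$ for an embedding $\bG\subseteq \mathrm{GL}_n$.

\begin{defn}
A homomorphism $\Gamma\to\bG(\QQ)$ is \textbf{arithmetic} if its kernel is finite and its image is an arithmetic subgroup.
\end{defn}

We will use three classical results.
\begin{enumerate}
\item[(A1)] Arithmetic subgroups remain arithmetic under intersection with algebraic subgroups and under surjective homomorphisms of algebraic groups \cite[\S 4.1]{PR94}.
\item[(A2)] The classifying space of an arithmetic group is of finite type \cite{BS73}. In particular, arithmetic groups are finitely presented.
\item[(A3)] Let $\Gamma\to\bG(\QQ)$ be arithmetic and let $L$ be a $\Gamma$-invariant lattice in a representation of $\bG$. Let $W\subseteq L$. Suppose that for all $v,w\in W$ and every prime $p$, some $g\in\bG(\QQ_p)$ satisfies $gv=w$ and $g(L\otimes\ZZ_p)=L\otimes\ZZ_p$. Then $W$ meets only finitely many $\Gamma$-orbits.
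\end{enumerate}
In (A3) one may, by (A1), replace $\bG$ by its image in $\mathrm{GL}(L\otimes\QQ)$ and $\Gamma$ by the integral points of this image. Then $W$ meets finitely many $\bG(\QQ)$-orbits by \cite[Th\'eor\`eme 7.1]{BS64}. Within each of these, the integral orbits meeting $W$ inject into the class set of the stabilizer, which is finite by \cite[Theorem 5.1]{Bor63}.

\begin{lem}\label{l:representable}
Let $1\to\bU\to\bG\to\bS\to 1$ be a sequence of group-valued functors which is exact on every $\QQ$-algebra. If $\bU$ and $\bS$ are algebraic groups, then so is $\bG$. If they are vector groups and $\bG$ is commutative, then $\bG$ is a vector group.
\end{lem}
\begin{proof}
Lift the universal point of $\bS$ over its coordinate ring. This gives a natural set-theoretic section of $\bG\to\bS$, so $\bG\cong\bU\times\bS$ as a set-valued functor. Hence $\bG$ is an affine group scheme of finite type. In the second case it is commutative and unipotent, and so a vector group because we are in characteristic zero.
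\end{proof}

The next lemma is standard in this subject (cf.\ \cite{Tri99,Kup}).

\begin{lem}\label{l:extension}
In Lemma \ref{l:representable}, suppose that $\bU$ is a vector group and $\bS$ is algebraic. Consider a map from an extension $1\to\Gamma'\to\Gamma\to\Gamma''\to1$ to the sequence of $\QQ$-points. If $\Gamma'\to\bU(\QQ)$ and $\Gamma''\to\bS(\QQ)$ are arithmetic, then so is $\Gamma\to\bG(\QQ)$.
\end{lem}
\begin{proof}
The kernel is finite. The image $\bar\Gamma$ meets $\bU(\QQ)$ in a group containing the image of $\Gamma'$ with finite index, hence in a lattice. Choose an arithmetic subgroup $\Lambda\subseteq\bG(\QQ)$. By (A1), after passing to subgroups of finite index we may assume that $\bar\Gamma$ and $\Lambda$ have the same image $\Delta$ in $\bS(\QQ)$.

By (A2), $\bar\Gamma$ has finitely many generators. Write them as $u_i\lambda_i$ with $u_i\in\bU(\QQ)$ and $\lambda_i\in\Lambda$. For a suitable $N$, the lattice $L=\frac1N(\Lambda\cap\bU(\QQ))$ contains all the $u_i$. It is normalized by $\Lambda$, so $L\Lambda$ is an extension of $\Delta$ by $L$ that contains $\bar\Gamma$ and $\Lambda$. Both subgroups surject onto $\Delta$ and meet $L$ in a lattice, so both have finite index.
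\end{proof}

\subsection{Presheaves}
From now on $\I$ is an $\infty$-category of finite type. Its homotopy category $\ho\I$ may be taken to be finite. We write $h_i\in\PSh(\I)$ for the presheaf represented by $i$.

A \textbf{coefficient system} is a functor $A$ from $(\ho\I)^{\mathrm{op}}$ to abelian groups. It is \textbf{finitely generated} if its values are. It determines pointed presheaves $K(A,n)$ and cohomology groups $H^n(X;A)=\pi_0\Map(X,K(A,n))$.

\begin{example}\label{e:autA}
Let $A$ be finitely generated. The ring $D=\End(A)$ is then additively finitely generated. The algebraic group
\[
\bAut(A)(R)=(D\otimes R)^\times=\Aut_R(A\otimes R)
\]
receives an arithmetic homomorphism from $\Aut(A)$. To see this, let $D_0$ be the finite torsion ideal and $N$ its exponent. The units of the order $D/D_0$ form an arithmetic subgroup. Since $D_0\cap ND=0$, the ring $D$ is the fiber product of $D/D_0$ and $D/ND$ over $D/(D_0+ND)$. So every unit of $D/D_0$ congruent to $1$ modulo $N$ lifts to a unit of $D$.
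\end{example}

\begin{lem}\label{l:finite}
Let $X$ be a presheaf with values of finite type.
\begin{enumerate}
\item If $A$ is finitely generated, then so is $H^n(X;A)$. Moreover, $H^n(X;A)\otimes R\cong H^n(X;A\otimes R)$ for every torsion-free ring $R$.
\item If $F$ has $\pi$-finite values, then $\Map(X,F)$ is $\pi$-finite.
\end{enumerate}
\end{lem}
\begin{proof}
Choose finitely many objects representing all equivalence classes in $\I$. The bar resolution writes $X$ as the realization of a simplicial presheaf with terms
\begin{equation}\label{e:bar}
\coprod_{i_0,\dots,i_s}h_{i_0}\times W_{i_0\dots i_s},\qquad W_{i_0\dots i_s}=\I(i_0,i_1)\times\dots\times\I(i_{s-1},i_s)\times X(i_s).
\end{equation}
The coproduct is finite and the spaces $W_{i_0\dots i_s}$ are of finite type. Part (1) follows from the first quadrant spectral sequence with $E_1^{s,t}=\prod H^t(W_{i_0\dots i_s};A(i_0))$.

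In (2), $\Map(X,F)$ is the totalization of the $\pi$-finite spaces $\prod\Map(W_{i_0\dots i_s},F(i_0))$. These are uniformly truncated, so the totalization reduces to a finite limit.
\end{proof}

\begin{defn}
A presheaf $X$ has \textbf{dimension $\leq n$} if, for all $m$, the functor $\Map(X,-)$ sends $m$-connected maps to $(m-n)$-connected maps.
\end{defn}

\begin{rem}\label{r:dimension}
Representables have dimension $\leq0$, and finite-dimensional presheaves are closed under finite colimits and retracts. Hence compact presheaves are finite-dimensional. If $X$ has dimension $\leq n$, then $H^k(X;A)=0$ for $k>n$, as one sees from the map $\ast\to K(A,k)$.
\end{rem}

\section{Principal towers}\label{s:towers}

We will compare towers of presheaves with towers of algebras, so we give a definition that covers both.

\begin{defn}\label{d:tower}
Let $\C$ be an $\infty$-category with finite limits. A \textbf{coefficient structure} on $\C$ is an ordinary groupoid $\E$ together with functors $K(-,n)\colon\E\to\C_\ast$ to pointed objects, for $n\geq2$.

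Fix integers $a_1,\dots,a_r\geq1$. A \textbf{principal tower} of this type consists of objects $X_0=\ast,X_1,\dots,X_r$ of $\C$ and, for $1\leq j\leq r$, an object $A_j\in\E$ and a fiber sequence
\[
X_j\longrightarrow X_{j-1}\xrightarrow{\ k_j\ }K(A_j,a_j+1).
\]
We call $X_r$ the \textbf{top} of the tower.
\end{defn}

\begin{cons}
The space $\M_j$ of principal towers of length $j$ is defined inductively, together with its top functor $\M_j\to\C$. Put $\M_0=\ast$. Let $\M_j$ be the total space of the fibration over $\M_{j-1}\times\E$ classified by $(T,A)\mapsto\Map(\mathrm{top}(T),K(A,a_j+1))$. The top of $(T,A,k)$ is the fiber of $k$. We thus have fiber sequences
\begin{equation}\label{e:moduli}
\Map\big(X_{j-1},K(A_j,a_j+1)\big)\longrightarrow\M_j\longrightarrow\M_{j-1}\times\E.
\end{equation}
The automorphism space of a tower $T$ is $\Aut(T)=\Omega_T\M_r$.
\end{cons}

\begin{rem}\label{r:transport}
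Let $F\colon\C\to\C'$ preserve the terminal object. Suppose we are given a functor $F\colon\E\to\E'$ and natural pointed equivalences $FK(A,n)\simeq K(FA,n)$. Consider those components of $\M_r$ on which $F$ preserves the $r$ fiber sequences. By induction on $r$, the functor $F$ maps these components to the space of towers in $\C'$, compatibly with tops and with \eqref{e:moduli}.
\end{rem}

\subsection{Examples}

\begin{example}
Coefficient systems and their isomorphisms give a coefficient structure on $\PSh(\I)$. From now on the undecorated symbol $\M_j$ refers to this example.
\end{example}

\begin{example}\label{e:algebras}
For a commutative $\QQ$-algebra $R$, let $\CAlg_R$ be the $\infty$-category of commutative algebras in the derived $\infty$-category $D(R)$. Put $\A_R=\Fun(\I,\CAlg_R)^{\mathrm{op}}$. Let $\E_R$ be the groupoid of functors from $(\ho\I)^{\mathrm{op}}$ to finite free $R$-modules. For $E\in\E_R$ set
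\[
K(E,n)=\Sym_R(E^\vee[-n]),
\]
pointed by its augmentation. For $Z\in\A_R$ we have
\begin{equation}\label{e:free}
\Map_{\A_R}(Z,K(E,n))\simeq\Map_{\Fun(\I,D(R))}(E^\vee[-n],Z).
\end{equation}
So the homotopy groups of this space are $R$-modules, functorially in $Z$ and $E$.

Extension of scalars preserves free algebras and colimits of algebras. Consequently the spaces $\M_j(R)$ of principal towers in $\A_R$, and the sequences \eqref{e:moduli}, are functorial in $R$.
\end{example}

\begin{example}\label{e:cochains}
A presheaf $X$ has cochains $X_R=C^*(X;R)\in\A_R$. When $X$ has values of finite type, this construction commutes with extension of scalars.

Let $A$ be finitely generated. The reduced fundamental class gives a natural equivalence of augmented algebras $K(A,n)_R\simeq K(A\otimes R,n)$, by the computation of the rational cohomology of Eilenberg--Mac Lane spaces. In a principal tower with finitely generated coefficients, all values are of finite type and those of $K(A_j,a_j+1)$ are simply connected. By the Eilenberg--Moore theorem, $X\mapsto X_R$ preserves the fiber sequences of such a tower $T$. Remark \ref{r:transport} now gives towers $T_R$ and maps $\Aut(T)\to\Aut(T_R)$, natural in $R$.

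Dualizing in \eqref{e:free} gives
\[
\Map_{\A_R}(X_R,K(A\otimes R,n))\simeq\Map_{\PSh(\I)}(X,K(A\otimes R,n)).
\]
Under this equivalence, taking cochains corresponds to the change of coefficients $A\to A\otimes R$. If $X$ has values of finite type, Lemma \ref{l:finite} therefore gives
\begin{equation}\label{e:basechange}
\pi_i\Map_{\A_R}(X_R,K(A\otimes R,n))\cong H^{n-i}(X;A)\otimes R.
\end{equation}
\end{example}

\subsection{Towers of nilpotent presheaves}
We next identify the automorphisms of a presheaf with those of a tower.

\begin{defn}
A principal tower of presheaves is \textbf{invariant} if, for each $j$, the presheaf $X_{j-1}$ is $a_j$-truncated and every self-equivalence of $X_j$ preserves the kernels of $\pi_{a_j}X_j\to\pi_{a_j}X_{j-1}$.
\end{defn}

\begin{pro}\label{p:invariant}
\begin{enumerate}
\item If $T$ is an invariant tower with top $X$, then $\Aut(T)\to\Aut(X)$ is an equivalence.
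\item Every truncated presheaf $X$ of connected nilpotent spaces is the top of an invariant tower whose coefficients are subquotients of the homotopy groups of $X$. If the values are simply connected, one can take the Postnikov tower.
\end{enumerate}
\end{pro}

The proof uses two lemmas. Let $X$ be $a$-truncated, with $a\geq1$. A \textbf{normal system} $N\subseteq\pi_aX$ is a family of subgroups of the groups $\pi_a(X(i),x)$ which is stable under transport along paths and under the structure maps of $X$.

\begin{lem}\label{l:quotient}
There is a map $q\colon X\to X/N$ to an $a$-truncated presheaf which is bijective on $\pi_k$ for $k<a$ and is the quotient by $N$ on $\pi_a$. For every $a$-truncated $W$, the map
\[
q^*\colon\Map(X/N,W)\longrightarrow\Map(X,W)
\]
is the inclusion of the components of those maps that kill $N$. In particular, if all self-equivalences of $X$ preserve $N$, then the automorphism space of the arrow $q$ is equivalent to $\Aut(X)$.
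\end{lem}
\begin{proof}
For each $i$ and each class $S^a\to X(i)$ in $N$, attach $h_i\times D^{a+1}$ along $h_i\times S^a$. Let $X/N$ be the $a$-truncation of the result.

At an object $i'$ we have attached cells of dimension at least $a+1$. Those of dimension $a+1$ are attached along elements of $N$, and all elements of $N$ occur. This proves the claim about homotopy groups.

The map $q^*$ is pulled back from a product of maps $W(i)\to\Map(S^a,W(i))$. Since $W(i)$ is $a$-truncated, each of these is the inclusion of the components of the nullhomotopic maps. For the last assertion take $W=X/N$.
\end{proof}

The second lemma is a natural form of the classical construction of $k$-invariants \cite[Lemma 4.70]{Hat02}.

\begin{lem}\label{l:kinvariant}
Let $a\geq1$. Taking the fiber of $k$ is an equivalence between the following two spaces, in both of which $Y$ ranges over presheaves with connected values:
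\begin{enumerate}
\item the space of triples $(Y,A,k\colon Y\to K(A,a+1))$;
\item the space of arrows $Z\to Y$ such that, for every $i$, the fiber of $Z(i)\to Y(i)$ is an Eilenberg--Mac Lane space of degree $a$ and $\pi_1Z(i)$ acts trivially on $\pi_{a+1}(Y(i),Z(i))$.
\end{enumerate}
\end{lem}
\begin{proof}
For an arrow as in (2), the cofiber $Y/Z$ is $a$-connected. The relative Hurewicz theorem gives $\pi_{a+1}(Y/Z)\cong\pi_{a+1}(Y,Z)$ objectwise. Pointed Eilenberg--Mac Lane spaces of degree $a+1$ form an $\infty$-category equivalent to the category of abelian groups. Hence $\tau_{\leq a+1}(Y/Z)$ is canonically of the form $K(A,a+1)$, and we obtain a triple as in (1).

The natural map from $Z$ to the fiber of $Y\to\tau_{\leq a+1}(Y/Z)$ is an equivalence, since it is one on fibers over $Y$. Conversely, if $Z$ is the fiber of a given $k$, then $\pi_{a+1}(Y,Z)\cong A$ with trivial action, and the natural map $\tau_{\leq a+1}(Y/Z)\to K(A,a+1)$ under $Y$ is an equivalence. The two constructions are therefore inverse.
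\end{proof}

\begin{proof}[Proof of Proposition \ref{p:invariant}]
For (1), assume the result for the tower with top $X_{r-1}$. By \eqref{e:moduli}, $\Aut(T)$ is then the automorphism space of the triple $(X_{r-1},A_r,k_r)$. By Lemma \ref{l:kinvariant}, this is the automorphism space of the arrow $X_r\to X_{r-1}$. That arrow is the quotient by a normal system which all self-equivalences preserve, so Lemma \ref{l:quotient} applies.

For (2), suppose that $X$ is not terminal. Let $a$ be the highest degree in which some value of $X$ has nontrivial homotopy. Consider the lower central series $\gamma_c\pi_aX$ for the action of $\pi_1$, which is conjugation when $a=1$. Every map of spaces preserves this series. So its terms are normal systems, and self-equivalences preserve them.

As $\I$ has finitely many objects, there is a largest $c$ for which $N=\gamma_c\pi_aX$ is nontrivial at some object. We have $\pi_{a+1}(X/N,X)\cong N$, with trivial action of $\pi_1X$. By Lemma \ref{l:kinvariant}, $X$ is the fiber of a map $X/N\to K(N,a+1)$. Now repeat the construction with $X/N$. The pair $(a,c)$ decreases lexicographically, so the process ends. For simply connected values it produces the Postnikov tower.
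\end{proof}

\section{Automorphisms of principal towers}\label{s:aut}

\subsection{The algebraic group of a tower}

\begin{thm}\label{t:tower}
Let $T$ be a principal tower of presheaves with finitely generated coefficients.
\begin{enumerate}
\item The functor $\bG_T(R)=\pi_0\Aut(T_R)$ is an algebraic group, and the homomorphism from $\Gamma_T=\pi_0\Aut(T)$ to $\bG_T(\QQ)$ is arithmetic.
\item For $i\geq1$, the functor $R\mapsto\pi_i\Aut(T_R)$ is a vector group. The group $\pi_i\Aut(T)$ is finitely generated, and $\pi_i\Aut(T)\otimes\QQ\cong\pi_i\Aut(T_\QQ)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:action}
Let $X$ be the top of $T$, let $A$ be finitely generated and let $n\geq 2$. By \eqref{e:free} and \eqref{e:basechange}, the group $\bG_T(R)\times\bAut(A)(R)$ acts $R$-linearly on $H^n(X;A)\otimes R$, naturally in $R$. Once $\bG_T$ is known to be representable, this is an algebraic representation. It is compatible with the action of $\Gamma_T\times\Aut(A)$ on $H^n(X;A)$.
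\end{rem}

\begin{proof}[Proof of Theorem \ref{t:tower}]
We use induction on the length, the case of length zero being trivial. Write $T=(T',A,k)$, where $T'$ has top $Y$ and $k\colon Y\to K(A,a+1)$. Put $H^n=H^n(Y;A)$. These groups are finitely generated by Lemma \ref{l:finite}.

In the long exact sequence of \eqref{e:moduli}, translation identifies the homotopy groups of the fiber at $k$ with those at zero. This identification is natural in $R$.

\medskip\noindent\textbf{Step 1.}
For $i\geq1$, \eqref{e:basechange} gives natural exact sequences of abelian groups
\begin{multline*}
\pi_{i+1}\Aut(T'_R)\longrightarrow H^{a-i}\otimes R\longrightarrow\pi_i\Aut(T_R)\\
\longrightarrow\pi_i\Aut(T'_R)\longrightarrow H^{a+1-i}\otimes R.
\end{multline*}
The first and last maps are homomorphisms of vector groups in characteristic zero, so they are linear. Their objectwise cokernel and kernel are thus vector groups. By Lemma \ref{l:representable}, so is the middle term.

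There is a corresponding sequence for $T$, which maps to the sequence for $R=\QQ$. It shows that $\pi_i\Aut(T)$ is finitely generated. Tensoring it with $\QQ$ and applying the five lemma completes the proof of (2).

\medskip\noindent\textbf{Step 2.}
By induction and Remark \ref{r:action}, the algebraic group $\bG_{T'}\times\bAut(A)$ acts on $H^{a+1}\otimes\QQ$. Let $\bS$ be the scheme-theoretic stabilizer of $k\otimes1$. Put
\[
\bU(R)=\coker\big(\pi_1\Aut(T'_R)\longrightarrow H^a\otimes R\big).
\]
As in Step 1, $\bU$ is a vector group. The end of the long exact sequence reads
\[
1\longrightarrow\bU(R)\longrightarrow\bG_T(R)\longrightarrow\bS(R)\longrightarrow1
\]
for every $R$. By Lemma \ref{l:representable}, $\bG_T$ is an algebraic group.

\medskip\noindent\textbf{Step 3.}
The sequence for $R=\QQ$ receives a map from
\[
1\longrightarrow U\longrightarrow\Gamma_T\longrightarrow S\longrightarrow1.
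\]
Here $U=\coker(\pi_1\Aut(T')\to H^a)$, and $S$ is the stabilizer of $k\in H^{a+1}$ in $\Gamma_{T'}\times\Aut(A)$. The group $U$ is finitely generated, and $U\otimes\QQ=\bU(\QQ)$ by (2) for $T'$. So $U\to\bU(\QQ)$ is arithmetic.

Let $S'\subseteq\Gamma_{T'}\times\Aut(A)$ be the stabilizer of $k\otimes1$. It is the preimage of $\bS(\QQ)$, so $S'\to\bS(\QQ)$ is arithmetic by induction, Example \ref{e:autA} and (A1). The $S'$-orbit of $k$ lies in a coset of the finite torsion subgroup of $H^{a+1}$. Hence $S$ has finite index in $S'$, and $S\to\bS(\QQ)$ is arithmetic as well. Lemma \ref{l:extension} now proves (1).
\end{proof}

\subsection{Residual finiteness}
An extension of an arithmetic group by a finite kernel need not be virtually arithmetic. We rule this out by adapting Sullivan's Hasse principle for maps \cite{Sul74}.

Write $\widehat Z=\prod_pZ^\wedge_p$. We use the following facts about connected nilpotent spaces of finite type \cite[Chapter VI]{BK72}, \cite[Chapters 4 and 11]{MP12}. Completion induces profinite completion on homotopy groups. If $M\to K$ is a pointed map of such spaces, then each component of its fiber is again such a space, and its completion is the corresponding component of the fiber of $\widehat M\to\widehat K$.

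\begin{pro}\label{p:rf}
Let $X$ be the top of a principal tower with finitely generated coefficients. Then $\pi_0\Aut(X)$ is residually finite.
\end{pro}
\begin{proof}
Completing the tower gives fiber sequences $\widehat X_j\to\widehat X_{j-1}\to K(A_j\otimes\widehat\ZZ,a_j+1)$. Put $M_j=\Map(X,X_j)$ and $M'_j=\Map(X,\widehat X_j)$. We prove two statements by induction on $j$:
\begin{enumerate}
\item[(a)] each component of $M_j$ is nilpotent of finite type, and its completion is the corresponding component of $M'_j$;
\item[(b)] the map $\pi_0M_j\to\pi_0M'_j$ is injective.
\end{enumerate}
The space $M_j$ is the fiber of $M_{j-1}\to\Map(X,K(A_j,a_j+1))$, and similarly for $M'_j$. By Lemma \ref{l:finite}(1), replacing $A_j$ by $A_j\otimes\widehat\ZZ$ completes the zero component of this base. So (a) follows from the facts recalled above.

For (b), take two points of $M_j$ with the same image in $\pi_0M'_j$. By induction they lie over the same component $C$ of $M_{j-1}$. Using one of them as base point, the components of $M_j$ over $C$ are identified with the finitely generated abelian group
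\[
Q=\coker\big(\pi_1C\longrightarrow H^{a_j}(X;A_j)\big).
\]
By (a), the components of $M'_j$ over $\widehat C$ are identified with $Q\otimes\widehat\ZZ$. Since $Q$ injects into this group, (b) follows.

Now suppose that $X$ is $t$-truncated. Let $F_{p,s}=\tau_{\leq t}(\ZZ/p)_sX$ be the truncation of the $s$-th stage of the Bousfield--Kan tower. The values of $(\ZZ/p)_sX$ have finite homotopy groups, so there are no $\lim^1$ terms and $X^\wedge_p\simeq\lim_sF_{p,s}$. By Lemma \ref{l:finite}(2), the spaces $\Map(X,F_{p,s})$ are $\pi$-finite. Hence
\[
\pi_0\Map(X,\widehat X)\cong\prod_p\lim_s\pi_0\Map(X,F_{p,s}).
\]
The group $\pi_0\Aut(X)$ acts by precomposition on each finite set $\pi_0\Map(X,F_{p,s})$. An element acting trivially on all of them fixes the class of $X\to\widehat X$. By (b) it is the identity.
\end{proof}

\subsection{Arithmeticity for presheaves}

\begin{defn}
An automorphism space is \textbf{of arithmetic type} if its group of components is virtually arithmetic and its higher homotopy groups are finitely generated.
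\end{defn}

\begin{rem}\label{r:finitetype}
In that case the group of components is residually finite, and by (A2) its classifying space is of finite type. It follows that the classifying space of the whole automorphism space is of finite type \cite[\S 2]{DDK81}.
\end{rem}

\begin{thm}\label{t:main}
Let $\I$ be of finite type and let $X$ be a presheaf of tame spaces on $\I$ which is truncated or finite-dimensional. Then $\Aut(X)$ is of arithmetic type.
\end{thm}
\begin{proof}
If $X$ has dimension $\leq n$, then the map of monoids
\[
\Map(X,X)\longrightarrow\Map(X,\tau_{\leq t}X)\simeq\Map(\tau_{\leq t}X,\tau_{\leq t}X)
\]
is $(t+1-n)$-connected. Thus $\pi_i\Aut(X)\cong\pi_i\Aut(\tau_{\leq t}X)$ for $t\geq n+i$, and we may assume that $X$ is truncated.

The values of $X$ have finitely many components in total. Choose a nilpotent finite regular cover of each, and let $m$ be a common multiple of the degrees. In each fundamental group $\pi$, consider the subgroup $\pi^m$ generated by the $m$-th powers. The corresponding cover is nilpotent, since it covers the chosen one. The group $\pi/\pi^m$ is finitely generated, virtually nilpotent and of finite exponent, so it is finite.

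The subgroups $\pi^m$ are preserved by all homomorphisms. They therefore form a normal system $N$, and we put $B=(\tau_{\leq1}X)/N$. By Lemma \ref{l:quotient}, the arrow $X\to B$ has the same automorphisms as $X$. This gives a fiber sequence
\begin{equation}\label{e:overB}
\Aut_{/B}(X)\longrightarrow\Aut(X)\longrightarrow\Aut(B).
\end{equation}
The values of $B$ are finite groupoids, so $\Aut(B)$ is $\pi$-finite by Lemma \ref{l:finite}(2).

We have $\PSh(\I)_{/B}\simeq\PSh(\J)$, where $\J$ is the $\infty$-category of elements of $B$. It has finitely many objects up to equivalence. Its mapping spaces are finite covers of unions of components of mapping spaces of $\I$. So $\J$ is of finite type.

As a presheaf on $\J$, the object $X$ has as values the fibers of $X\to B$. These are connected, nilpotent and of finite type. We may thus apply Proposition \ref{p:invariant}, Theorem \ref{t:tower} and Proposition \ref{p:rf} over $\J$. They show that $\Aut_{/B}(X)$ has finitely generated higher homotopy groups, and that $\Gamma=\pi_0\Aut_{/B}(X)$ is residually finite and admits an arithmetic homomorphism $\rho$.

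By \eqref{e:overB}, the higher homotopy groups of $\Aut(X)$ are finitely generated. Moreover, the map $\sigma\colon\Gamma\to\pi_0\Aut(X)$ has finite kernel and image of finite index. Choose a subgroup of finite index in $\Gamma$ which meets $\ker\rho$ and $\ker\sigma$ trivially. It is isomorphic both to an arithmetic group and to a subgroup of finite index in $\pi_0\Aut(X)$.
\end{proof}

\subsection{Finiteness of the genus}
Two presheaves of simply connected tame spaces are in the same \textbf{genus} if their $p$-completions are equivalent for every prime $p$. No rational equivalence is required.

\begin{thm}\label{t:genus}
Let $X$ be a presheaf of simply connected tame spaces which is truncated or finite-dimensional. Then its genus contains only finitely many equivalence classes.
\end{thm}

\begin{lem}\label{l:modulegenus}
A finitely generated coefficient system $A$ is determined up to finitely many possibilities by the isomorphism classes of the systems $A\otimes\ZZ_p$.
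\end{lem}
\begin{proof}
The torsion subsystem $A_0$ and the ranks $r_i$ of the groups $A(i)$ are determined. After choosing bases, the structure matrices of $A/A_0$ form an integral vector in a representation of $\prod_i\mathrm{GL}_{r_i}$. By (A3) there are finitely many possibilities for $A/A_0$. An extension of $A/A_0$ by $A_0$ splits objectwise. It is therefore specified by finitely many homomorphisms from finitely generated groups to finite groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
\textbf{Step 1.}
We first treat $a$-truncated presheaves, by induction on $a$. The case $a=1$ is trivial.

For the spaces in question, completion commutes with truncation and tensors the homotopy groups with $\ZZ_p$. So as $Y$ ranges over the genus of $X$, there are finitely many possibilities for $Z=\tau_{\leq a-1}Y$. By Lemma \ref{l:modulegenus}, the same holds for $A=\pi_aY$. Fix $Z$ and $A$, and put $H=H^{a+1}(Z;A)$. Let $W\subseteq H$ consist of the classes whose fiber lies in the genus of $X$. It suffices to show that $W$ meets finitely many orbits of $\pi_0\Aut(Z)\times\Aut(A)$.

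Let $k,k'\in W$ and let $p$ be a prime. By Lemma \ref{l:kinvariant}, an equivalence between the completed fibers gives an element
\[
(\psi,\alpha)\in\pi_0\Aut(Z^\wedge_p)\times\Aut(A\otimes\ZZ_p)
\]
which carries $k$ to $k'$ in
\[
H^{a+1}(Z^\wedge_p;A\otimes\ZZ_p)\cong H^{a+1}(Z;A\otimes\ZZ_p)\cong H\otimes\ZZ_p.
\]

Let $T$ be the Postnikov tower of $Z$. We claim that $(\psi,\alpha)$ acts on $H\otimes\QQ_p$ through a $\QQ_p$-point of $\bG_T\times\bAut(A)$. The completion of $T$ is an invariant tower, so $\psi$ extends to an automorphism of it by Proposition \ref{p:invariant}(1). Consider the functor
\[
F=C^*(-;\ZZ_p)[1/p]\colon\PSh(\I)\longrightarrow\A_{\QQ_p}.
\]
It inverts the completion maps and agrees with $(-)_{\QQ_p}$ on presheaves with values of finite type. In particular it preserves the fiber sequences of the completed tower. For a system $E$ of finitely generated $\ZZ_p$-modules, the fundamental class gives an equivalence $FK(E,n)\simeq K(E[1/p],n)$. This is natural in $E$, since additive maps between such modules are $\ZZ_p$-linear.

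By Remark \ref{r:transport}, $F$ carries the completed tower to $T_{\QQ_p}$ and $\psi$ to an element of $\bG_T(\QQ_p)$. On cohomology, $F$ induces the map $H\otimes\ZZ_p\to H\otimes\QQ_p$, which is therefore equivariant. This proves the claim.

By Theorem \ref{t:tower} and Remark \ref{r:action}, we can now apply (A3) to the image of $W$ in $H/\mathrm{torsion}$. This image meets finitely many orbits. Since the torsion subgroup is finite, so does $W$.

\medskip\noindent\textbf{Step 2.}
Now let $X$ have dimension $\leq n$, with $n\geq1$. Let $Y$ and $Y'$ lie in its genus. For finitely generated $A$ and $k>n$, Remark \ref{r:dimension} gives
\[
H^k(Y;A)\otimes\ZZ_p\cong H^k(X;A)\otimes\ZZ_p=0
\]
for all $p$. Hence $H^k(Y;A)=0$.

It follows that $\Map(Y,K(\pi_{s+1}Y',s+2))$ is $(s+1-n)$-connected, and hence so is the map $\Map(Y,\tau_{\leq s+1}Y')\to\Map(Y,\tau_{\leq s}Y')$. Passing to the limit over $s\geq n$ gives
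\[
\pi_0\Map(Y,Y')\cong\pi_0\Map(\tau_{\leq n}Y,\tau_{\leq n}Y').
\]
So $\tau_{\leq n}$ is fully faithful on the homotopy category of the genus, and each member is determined by its $n$-truncation. Step 1 finishes the proof.
\end{proof}

\section{Group actions, stratified spaces and higher categories}\label{s:applications}

\subsection{Compact Lie groups}

\begin{proof}[Proof of Theorem \ref{t:intro-G}]
Let $\I$ be the $\infty$-category whose objects are the finitely many orbit types of $X$. Its mapping spaces $\Map_G(G/H,G/K)=(G/K)^H$ are closed manifolds, so $\I$ is of finite type. A $G$-space $Y$ defines a presheaf $\Phi Y\colon G/H\mapsto Y^H$, as in \cite{Elm83}.

The functor $\Phi$ takes the orbits in $\I$ to representables and cell attachments to homotopy pushouts. Induction over the cells of $X$ shows that $\Phi X$ is compact, that its values are of finite type, and that
\[
\Map_G(X,Y)\simeq\Map(\Phi X,\Phi Y).
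\]
By hypothesis the values of $\Phi X$ are virtually nilpotent, so they are tame. Now apply Theorem \ref{t:main} and Remark \ref{r:finitetype}.
\end{proof}

The same comparison and Theorem \ref{t:genus} give the following.

\begin{cor}
Fix a finite set $\mathcal F$ of conjugacy classes of closed subgroups of $G$. Consider finite $G$-CW complexes $X$ with isotropy in $\mathcal F$ such that $X^H$ is simply connected for all $H$ in $\mathcal F$. The $p$-completions of the diagram of these fixed point sets determine the $G$-homotopy type of $X$ up to finitely many possibilities.
\end{cor}

\subsection{Stratified spaces}
Let $X$ be stratified over a finite poset $P$. For a nonempty chain $I$ in $P$, the \textbf{homotopy link} $X_I$ is the space of stratum-preserving maps from the standard simplex, stratified by $I$, to $X$. Chains with one element give the strata. The homotopy links form a presheaf on the finite poset of chains.

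For triangulable conically stratified spaces, stratified homotopy classes of stratum-preserving maps correspond bijectively to homotopy classes of maps between these presheaves. This is a theorem of Douteau and Douteau--Waas \cite{Dou21,DW}.

\begin{cor}\label{c:strat}
Let $X$ be a triangulable conically stratified space over a finite poset. Suppose that its homotopy links are weakly equivalent to virtually nilpotent finite complexes. Then its group of stratified self-equivalences is virtually arithmetic.
\end{cor}
\begin{proof}
Over a finite poset, the resolution \eqref{e:bar} has finitely many nondegenerate summands. A presheaf of finite complexes is therefore compact, and Theorem \ref{t:main} applies.
\end{proof}

\subsection{$(\infty,n)$-categories}

\begin{defn}
A space is \textbf{admissible} if it has finitely many components, finite fundamental groups and finitely generated higher homotopy groups. For $n\geq1$, an $(\infty,n)$-category is \textbf{admissible} if it has finitely many objects up to equivalence and its mapping $(\infty,n-1)$-categories are admissible.
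\end{defn}

\begin{cor}\label{c:ncat}
Let $\C$ be an admissible $(\infty,n)$-category. Suppose that $\C$ is a compact object of $\mathrm{Cat}_{(\infty,n)}$, or an $(m,n)$-category for some finite $m$. Then $\Aut(\C)$ is of arithmetic type.
\end{cor}
\begin{proof}
Let $N\colon\mathrm{Cat}_{(\infty,n)}\to\PSh(\Delta^{\times n})$ be the fully faithful nerve, whose image consists of the complete $n$-fold Segal spaces. Let $L$ be its left adjoint.

We will use two descriptions. First, $N\C(k_1,\dots,k_n)$ fibers over the $(k_1+1)$-st power of the space of objects, and the fibers are products of values of the nerves of mapping categories. Second, the space of objects is a union of spaces $B\Aut(x)$, where $\Aut(x)$ is a union of components of the space of objects of $\C(x,x)$. Induction on $n$ now shows that $N\C$ has admissible values. It also shows that these are $m$-truncated if $\C$ is an $(m,n)$-category.

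Suppose that $\C$ is an $(m,n)$-category. We claim that a Segal space $Y$ with $m$-truncated values is $(m+2)$-coskeletal. For $k\geq2$, the composite $Y_k\to Y(\partial\Delta^k)\to Y(\Lambda^k_1)$ is an equivalence \cite{JT07}. The second map is pulled back from the matching map in degree $k-1$. A section of an $s$-truncated map is $(s-1)$-truncated, and the matching map in degree one is $m$-truncated. So the matching maps are equivalences in degrees $\geq m+3$, as claimed.

Applying this in each variable shows that $N\C$ is right Kan extended from the finite category $(\Delta_{\leq m+2})^{\times n}$. Its restriction to that category has the same automorphisms, and Theorem \ref{t:main} applies.

Now let $\C$ be compact. Its homotopy $(m,n)$-category $\C_m$, for $m>n$, is its reflection into $(m,n)$-categories. It is obtained by applying $\tau_{\leq m-n}$ to the spaces of $n$-morphisms \cite[\S 6.1]{GH15}, and it is admissible. The induction above shows that $N\C\to N\C_m$ is $(m-n+1)$-connected.

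Writing $N\C$ as a filtered colimit of compact presheaves, we see that $\C$ is a retract of $LP$ for some compact presheaf $P$. By Remark \ref{r:dimension}, the connectivity of
\[
\Map(\C,\C)\longrightarrow\Map(\C,\C_m)\simeq\Map(\C_m,\C_m)
\]
tends to infinity with $m$. So this case follows from the previous one.
\end{proof}

\subsection{Embedding calculus}
Let $\mathrm{Disc}_{\leq k}$ be the $\infty$-category of disjoint unions of at most $k$ copies of $\mathbb R^d$ and smooth embeddings. A smooth $d$-manifold $M$ defines a presheaf $E_M=\mathrm{Emb}(-,M)$ on it. The space $T_k\mathrm{Diff}(M)=\Aut(E_M)$ is the $k$-th approximation to the diffeomorphism group \cite{BW13}. Residual finiteness of its group of components has been studied by Mezher \cite{Mez}.

\begin{cor}\label{c:disc}
Let $M$ be a closed connected smooth manifold of dimension $d\geq3$ with finite fundamental group. Then $T_k\mathrm{Diff}(M)$ is of arithmetic type for every finite $k$.
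\end{cor}
\begin{proof}
The space of embeddings of $j$ discs in a $d$-manifold is equivalent to an $O(d)^j$-bundle over its ordered configuration space. It follows that $\mathrm{Disc}_{\leq k}$ is of finite type. Since $d\geq3$, the values of $E_M$ are of finite type with finite fundamental groups.

It remains to see that $E_M$ is compact, for which we use the handle induction of \cite{Wei99}. Let $C_0,\dots,C_k$ be disjoint closed subsets of a manifold $V$. Every configuration of at most $k$ points misses one of them. Hence $E_V$ is the colimit of the presheaves $E_{V\setminus\bigcup_{i\in S}C_i}$ over the nonempty subsets $S\subseteq\{0,\dots,k\}$.

Let $V$ be the interior of a finite handlebody. If the highest handle index is $q>0$, take the $C_i$ to be parallel cocores of a $q$-handle. Each term of the colimit then has fewer $q$-handles and none of higher index. If $V$ is a union of more than $k$ discs, take the $C_i$ to be components. By induction, $E_V$ is built from representables by finite colimits.
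\end{proof}

\end{document}
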